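\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\go}[1]{\xrightarrow{\;#1\;}}
\newcommand{\lp}{\operatorname{left}}
\newcommand{\rp}{\operatorname{right}}

\begin{document}

\title{Sofic shifts and random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which topologically transitive sofic shifts are topologically conjugate to the subshift of a primitive random substitution.
The criterion concerns the cycles lying above periodic orbits, and it is decidable.
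For a shift of almost finite type, it says that every periodic orbit of least period $p$ has at most $p$ preimage orbits in the Fischer cover.
This extends a theorem of Gohlke, Rust and Spindeler on shifts of finite type, and it answers their question on sofic shifts in the negative.
We also show that every transitive sofic shift is flow equivalent to a primitive random substitution subshift.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}
Random substitutions were used by Godr\`eche and Luck \cite{GL} to model structures in which long range order coexists with positive entropy.
Each letter is given a finite set of possible images, and the letters of a word choose their images independently.
Rust and Spindeler \cite{RS} developed the topological theory of the resulting subshifts, which are known as \emph{RS-subshifts}.
Even under the assumption of primitivity the class is large.
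Besides the classical substitution subshifts, it contains some strictly sofic shifts \cite{RS} and the Dyck shift \cite{GS}; see \cite{GM} for a recent account.

The closest earlier work is that of Gohlke, Rust and Spindeler \cite{GRS}.
They proved that each transitive shift of finite type (SFT) is conjugate to a primitive RS-subshift, by letting the substitution insert simple cycles of a graph.
They pointed out that this breaks down when different edges carry the same label, and asked whether the conclusion nevertheless holds for all transitive sofic shifts.
We know of no earlier answer.

Our main result, Theorem~\ref{THM:main}, characterises the sofic shifts for which the conclusion holds.
A transitive sofic shift is conjugate to a primitive RS-subshift if and only if it has a presentation in which the cycles above each periodic orbit of least period $p$ fall into at most $p$ classes, so that one synchronising word can be inserted into all the cycles of a class.
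There is an algorithm which decides whether such a presentation exists.
The criterion is met whenever every orbit of least period $p$ has at most $p$ preimage orbits in the Fischer cover.
For an SFT there is always just one.
For shifts of almost finite type this count is also necessary.
In particular, the mixing sofic shift on $\{0,+,-\}$ in which the non-zero letters alternate is not conjugate to any primitive RS-subshift.

Two related results should be mentioned.
A renewal system, obtained by freely concatenating the words of a finite list, is a primitive RS-subshift: send each letter to all concatenations of two words of the list.
Our counterexample therefore strengthens the theorem of Williams \cite{W} that some transitive sofic shifts are not conjugate to renewal systems.
Preimages of periodic orbits in the minimal cover also govern the embedding theorem of Marcus, Meyerovitch and Wu \cite{MMW} for near Markov shifts.

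Our proofs keep the idea of inserting cycles from \cite{GRS}, and borrow three further tools.
These are Krieger's marker lemma \cite{K}, a variant of the universal automaton of a regular language \cite{LS}, and the device, familiar from the theory of L-systems \cite{GR}, of following an iterated substitution in a finite monoid.

In Section~\ref{SEC:sofic} we recall what we need about sofic shifts.
Section~\ref{SEC:cycles} introduces the criterion, shows that it is a conjugacy invariant and derives a finite form of it.
In Section~\ref{SEC:rs} we prove that sofic primitive RS-subshifts satisfy the criterion.
Section~\ref{SEC:main} contains the main theorem and the construction of the substitution.
Section~\ref{SEC:orbits} treats shifts of almost finite type and flow equivalence, and gives examples.

\section{Sofic shifts}\label{SEC:sofic}
Our general reference is \cite{LM}.
Subshifts are two-sided and non-empty, $\sigma$ is the shift map, and $\mc L(X)$ is the language of $X$.
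\emph{Position} $i$ of a sequence $x$ is the gap between $x_{i-1}$ and $x_i$, so that $x_{[i,j)}$ is the word between positions $i$ and $j$.
We write $w^\infty$ for the periodic point in which a copy of $w$ starts at position $0$.
A non-empty word is \emph{primitive} if it is not a proper power, and $w''w'$ is called a \emph{rotation} of $w'w''$.
By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

A non-empty word $z\in\mc L(X)$ is \emph{synchronising} if $\ell z,zr\in\mc L(X)$ implies $\ell zr\in\mc L(X)$.
Any word of $\mc L(X)$ with a synchronising subword is synchronising.

A \emph{presentation} of $X$ is a finite strongly connected directed graph, with edges labelled by letters, whose paths have exactly the words of $\mc L(X)$ as labels.
The subshifts with a presentation are the transitive sofic shifts.
Multiple edges are allowed, and a \emph{cycle} is any closed path of positive length, simple or not.
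Its initial vertex is its \emph{root}.

The \emph{Fischer cover} of $X$ is its minimal right-resolving presentation \cite[\S3.3]{LM}.
We denote its vertex set by $Q$.
There is at most one path from $q\in Q$ with a given label $u$, and we write $q\cdot u$ for its end point when it exists.
Synchronising words exist, and $z\in\mc L(X)$ is synchronising exactly when all paths labelled $z$ in the Fischer cover end at one vertex, which we denote by $Q\cdot z$.
In any presentation, every vertex is the root of a cycle with a synchronising label.

\begin{lemma}[Marker lemma {\cite{K}, \cite[Lemma~10.1.8]{LM}}]\label{LEM:marker}
For every subshift $X$ and $n\geq2$ there is a clopen set $F\subseteq X$ with the following properties.
The sets $\sigma^iF$, $0\leq i<n$, are disjoint.
If $\sigma^ix\notin F$ for all $-n<i<n$, then $x_{-n}\cdots x_n$ has a period smaller than $n$.
\end{lemma}

\section{Cycles in labelled graphs}\label{SEC:cycles}
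\subsection{Admissible presentations}
\begin{definition}\label{DEF:adm}
Let $G$ be a presentation of $X$ and let $w$ be a primitive word.
A \emph{$w$-cycle} is a cycle labelled by a power of $w$.
Its \emph{base points} are the vertices it visits after a multiple of $|w|$ steps.
A word is \emph{attached} to a $w$-cycle if it labels a cycle rooted at one of these base points.

We call $G$ \emph{admissible at $w$} if there is a set $Z_w$ of at most $|w|$ synchronising words such that every $w$-cycle has a member of $Z_w$ attached to it.
We call $G$ \emph{admissible} if it is admissible at every primitive word.
\end{definition}

\begin{lemma}\label{LEM:automatic}
A presentation is admissible at $w$ in each of the following cases.
\begin{itemize}
\item[(a)] The sequence $w^\infty$ contains a synchronising word.
\item[(b)] Some set of at most $|w|$ vertices contains a base point of every $w$-cycle.
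\end{itemize}
\end{lemma}
\begin{proof}
There are finitely many base points, so some power $w^t$ labels a cycle at each of them.
In case (a), a high power of $w^t$ is synchronising and is attached to every $w$-cycle.
In case (b), choose one cycle with a synchronising label at each vertex of the set.
\end{proof}

The bound $|w|$ allows one word for each point of the orbit of $w^\infty$.

\begin{lemma}\label{LEM:phases}
A presentation $G$ is admissible at $w$ if and only if one can assign a synchronising word $z_u$ to each rotation $u$ of $w$ so that the following holds.
Every $w$-cycle passes through a vertex from which it reads a power of some rotation $u$, and at which $z_u$ labels a cycle.
\end{lemma}
\begin{proof}
For $0\leq j<|w|$ write $w=w_j'w_j''$ with $|w_j'|=j$, and put $u_j=w_j''w_j'$.
Consider the finitely many triples $(v,j,v')$ such that some $w$-cycle rooted at $v$ is at $v'$ after $j$ steps.
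Taking a common multiple, we find $t$ such that each triple is witnessed by a cycle labelled $w^t$.
Then $w_j'$ labels a path from $v$ to $v'$, and $w_j''w^{t-1}$ labels a path back.

Given $Z_w$, list its members as $y_0,\dots,y_{|w|-1}$, with repetitions if necessary.
If $y_j$ labels a cycle at $v$, then $z_{u_j}=w_j''w^{t-1}y_jw_j'$ labels a cycle at $v'$.
Conversely, if $z_{u_j}$ labels a cycle at $v'$, then $y_j=w_j'z_{u_j}w_j''w^{t-1}$ labels a cycle at $v$.
The words defined in this way are synchronising if they lie in $\mc L(X)$.
Those that do not are never used and can be replaced by any synchronising word.
\end{proof}

\begin{lemma}\label{LEM:invariant}
If $X$ has an admissible presentation, then so does every subshift conjugate to $X$.
\end{lemma}
\begin{proof}
Let $G$ be admissible, and let $\varphi\colon X\to Y$ be a conjugacy such that $\varphi$ and $\varphi^{-1}$ are block codes of radius $\rho\geq1$.
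Let $G'$ have the paths of length $2\rho$ in $G$ as vertices and the paths of length $2\rho+1$ as edges, labelled by the local rule of $\varphi$.
This is a presentation of $Y$.
Let $\tilde w$ be primitive with $\tilde w^\infty\in Y$.
Then $\varphi^{-1}(\tilde w^\infty)=w^\infty$ for a primitive word $w$ of the same length.
A $\tilde w$-cycle in $G'$ comes from a $w$-cycle in $G$, whose base points are the central vertices of its own base points.

Choose $t\geq2\rho$ such that $\tilde w^t$ labels a cycle at every base point of a $\tilde w$-cycle.
Discard from $Z_w$ any word that is attached to no $w$-cycle.
For $z\in Z_w$, let $\tilde z$ be the word which $\varphi$ writes above the bracketed part of the point $\cdots ww\,(w^tzw^t)\,ww\cdots$ of $X$.
Suppose $z$ labels a cycle at the central vertex of a base point $v'$ in $G'$.
Follow the cycle $w^t$ belonging to $v'$, then the cycle $z$, then $w^t$ again.
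This gives a cycle at $v'$ labelled $\tilde z$.

Finally, $\tilde z$ is synchronising.
If two points of $Y$ show $\tilde z$ at the same place, then their preimages both show $z$ there, and agree for at least $\rho$ further letters on each side.
Splicing the preimages along $z$ and applying $\varphi$ splices the two points along $\tilde z$.
So we may take $Z_{\tilde w}=\{\tilde z\mid z\in Z_w\}$.
\end{proof}

\subsection{A finite criterion}
For $A\subseteq Q$, we say that $A\cdot u=\{q\cdot u\mid q\in A\}$ is \emph{defined} if $q\cdot u$ exists for every $q\in A$.
Let $\mc Q$ be the family of non-empty sets $A\subseteq Q$ such that $A\cdot z$ is defined for some synchronising word $z$.
It contains the singletons and is closed under passing to non-empty subsets.
For $A,A'\in\mc Q$ we write
\[
A\go{u}A'\qquad\text{if $A\cdot u$ is defined and contained in $A'$.}
\]
The \emph{subset graph} $U$ has vertex set $\mc Q$, and an edge from $A$ to $A'$ labelled by the letter $b$ whenever $A\go{b}A'$.
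A non-empty word $u$ labels a path from $A$ to $A'$ in $U$ exactly when $A\go{u}A'$.
All such words lie in $\mc L(X)$.

Put
\[
n=2^{|Q|},\qquad T=3n\,|Q|!.
\]
For every word $w$ and every $t\geq T$, the words $w^t$ and $w^{t+T}$ induce the same partial map on $Q$.
Call a word \emph{short} if it is primitive and of length less than $n$.

\begin{definition}\label{DEF:good}
Let $\boldsymbol z=(z_w)$ be a family of synchronising words indexed by the short words.
A set $A\in\mc Q$ is \emph{$w$-stable} if $A\go{w^T}A$ and $A\go{z_w}A$.
A path in $U$ is \emph{$\boldsymbol z$-good} if each subpath labelled $w^{7T}$, with $w$ short, visits a $u$-stable vertex from which its label continues with $u$, for some rotation $u$ of $w$.
\end{definition}

\begin{prop}\label{PROP:good}
If $X$ has an admissible presentation, then there is a family $\boldsymbol z$ such that every word of $\mc L(X)$ labels a $\boldsymbol z$-good path in $U$.
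\end{prop}
\begin{proof}
Let $G$ be admissible with vertex set $V$, and take $\boldsymbol z$ from Lemma~\ref{LEM:phases}.
For $v\in V$, let $\Phi(v)$ be the non-empty set of vertices $Q\cdot z$, where $z$ runs through the synchronising labels of paths in $G$ that end at $v$.
If $u$ labels a path from $v$ to $v'$, then $\Phi(v)\cdot u$ is defined and contained in $\Phi(v')$.
Hence $\Phi(v)\in\mc Q$, and $\Phi$ maps paths in $G$ to paths in $U$ with the same label.

Let $y\in\mc L(X)$.
A \emph{run} is an occurrence of a subword of $w^\infty$ in $y$, with $w$ short, which has length at least $7T|w|$ and cannot be extended within $y$ keeping the period $|w|$.
By the theorem of Fine and Wilf, distinct runs overlap in fewer than $2n$ letters.
Removing between $2n$ and $3n$ letters from both ends of every run gives a factorisation
\[
y=y_0\,w_1^{t_1}\,y_1\cdots w_k^{t_k}\,y_k
\]
with one power for each run, and with all $t_i\geq5T$.
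Increase every $t_i$ by $T|V|$.
This does not change the induced partial map on $Q$, so the new word labels a path in $G$.
Apply $\Phi$ to this path.

Consider the part above one power $w^{t+T|V|}$, and say it leads from $B$ to $B'$ in $U$.
The corresponding path in $G$ contains a $w$-cycle.
By Lemma~\ref{LEM:phases}, we can write $w=w'w''$ and find a $(w''w')$-stable set $A$ with
\[
B\go{w^iw'}A\go{w''w^j}B',\qquad i+j+1\equiv t\pmod T.
\]
The cycle $(w''w')^T$ at $A$ lets us increase $i$ and $j$ by $T$, and we may then reduce both modulo $T$ so that they lie in $[T,2T)$.
Now $t-(i+j+1)$ is a non-negative multiple of $T$.
Inserting copies of that cycle gives a path from $B$ to $B'$ labelled $w^t$.

Doing this for every run yields a path labelled $y$.
Within each run it visits $A$, at the correct phase, once every $T|w|$ steps, starting and ending within $3T|w|$ of the ends of the run.
Every occurrence of the $7T$th power of a short word lies in a run, so the path is $\boldsymbol z$-good.
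\end{proof}

\section{Random substitution subshifts}\label{SEC:rs}
We use the definitions of \cite{GRS}.
\begin{definition}
A \emph{random substitution} $\vartheta$ on a finite alphabet $\mc A$ assigns to each letter a non-empty finite set of non-empty words, its \emph{realisations}.
It acts on words by $\vartheta(b_1\cdots b_k)=\vartheta(b_1)\cdots\vartheta(b_k)$ and on sets of words by taking unions.
The language $\mc L_\vartheta$ consists of the subwords of members of $\vartheta^k(b)$, for $k\geq0$ and $b\in\mc A$.
The \emph{RS-subshift} $X_\vartheta$ consists of the sequences all of whose subwords lie in $\mc L_\vartheta$.
We call $\vartheta$ and $X_\vartheta$ \emph{primitive} if there is $k\geq1$ such that, for all letters $b,c$, some member of $\vartheta^k(b)$ contains $c$.
\end{definition}

Let $\vartheta$ be primitive with $X_\vartheta\neq\varnothing$.
A given word of $\mc L_\vartheta$ then occurs in a member of $\vartheta^k(b)$ for every letter $b$ and all large $k$.
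Taking for $b$ the middle letter of a long word of $\mc L_\vartheta$, we see that the given word extends arbitrarily far on both sides.
By compactness, $\mc L_\vartheta=\mc L(X_\vartheta)$.

\begin{prop}\label{PROP:necessary}
Every primitive RS-subshift which is a transitive sofic shift has an admissible presentation.
\end{prop}
\begin{proof}
Let $Y=X_\vartheta$.
Write $u\equiv v$ if, for all words $\ell$ and $r$, we have $\ell ur\in\mc L(Y)$ exactly when $\ell vr\in\mc L(Y)$.
This equivalence respects concatenation, and it has finitely many classes because $Y$ is sofic.
Let $h_k(b)$ be the set of classes represented in $\vartheta^k(b)$.
Since $\vartheta^{k+1}(b)$ is the union of the sets $\vartheta^k(u)$ with $u\in\vartheta(b)$, the map $h_{k+1}$ is obtained from $h_k$ by a rule independent of $k$.
So $(h_k)$ is eventually periodic, and $h_{2k}=h_k$ for arbitrarily large $k$.
For a large such $k$, the substitution $\theta=\vartheta^k$ has two properties.
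\begin{itemize}
\item[(1)] For every letter $b$, some member of $\theta(b)$ is synchronising.
\item[(2)] For every word $u$, each member of $\theta^2(u)$ is equivalent to a member of $\theta(u)$.
\end{itemize}

Take a presentation $G_0$ of $Y$.
Replace each edge, with label $b$ say, by parallel paths labelled by the members of $\theta(b)$.
Call the result $G_1$, and call the vertices inherited from $G_0$ \emph{old}.
The labels of paths in $G_1$ are the subwords of members of $\theta(u)$ with $u\in\mc L(Y)$.
These form $\mc L_\vartheta=\mc L(Y)$, so $G_1$ presents $Y$.
Let $n_1$ be its number of vertices.

Consider the finitely many pairs $(v,u)$ in which $v$ is old, $u$ is primitive with $|u|<n_1$, and a power of $u$ labels a cycle at $v$ in $G_1$.
Choose an exponent $t$ that works for all pairs.
For each $u$ that occurs, use (1) to choose $y_u\in\theta(u)$ containing a synchronising word, and put $z_u=y_u^t$.
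Given a pair $(v,u)$, we have $u^t\in\theta(e)$ for the label $e$ of some cycle at $v$ in $G_0$.
Hence
\[
z_u\in\theta(u^t)\subseteq\theta^2(e).
\]
By (2), $z_u$ is equivalent to a member of $\theta(e)$, and that word labels a cycle at $v$ in $G_1$.
In particular $z_u$ lies in $\mc L(Y)$ and is synchronising.
For every pair $(v,u)$, add to $G_1$ a new cycle at $v$ labelled $z_u$, with new interior vertices.
The resulting graph $G_2$ still presents $Y$, because each passage through a new cycle can be exchanged for an equivalent cycle of $G_1$.

We check that $G_2$ is admissible at each primitive word $w$.
If $w^\infty$ contains a synchronising word, Lemma~\ref{LEM:automatic}(a) applies.
Otherwise no $w$-cycle runs through a new cycle, so all $w$-cycles lie in $G_1$.
If $|w|\geq n_1$, Lemma~\ref{LEM:automatic}(b) applies.
If $|w|<n_1$, every $w$-cycle passes through an old vertex $v$ and reads a power of a rotation $u$ of $w$ from there.
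As $z_u$ labels a cycle at $v$, Lemma~\ref{LEM:phases} applies.
\end{proof}

\section{Main result}\label{SEC:main}
\begin{theorem}\label{THM:main}
For a topologically transitive sofic shift $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is topologically conjugate to a primitive RS-subshift.
\item[(ii)] $X$ has an admissible presentation.
\item[(iii)] There is a family $\boldsymbol z$ such that every word of $\mc L(X)$ labels a $\boldsymbol z$-good path in the subset graph of $X$.
\end{itemize}
There is an algorithm which, given any presentation of $X$, decides whether these conditions hold.
\end{theorem}

Proposition~\ref{PROP:necessary} and Lemma~\ref{LEM:invariant} show that (i) implies (ii), and Proposition~\ref{PROP:good} shows that (ii) implies (iii).
Condition (iii) is decidable for the following reason.
The Fischer cover and the subset graph can be computed from a presentation.
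The word $z_w$ matters only through the partial map it induces on $Q$, so there is a finite, computable list of families to test.
For each family, goodness is defined by forbidding finitely many subpaths.
The labels of good paths thus form a computable regular language, which can be compared with $\mc L(X)$.

The rest of this section proves that (iii) implies (i).
A finite $X$ is conjugate to the orbit of $(12\cdots p)^\infty$, which is generated by sending each letter to $(12\cdots p)^2$.
So we assume that $X$ is infinite.
Fix $\boldsymbol z$ as in (iii).
By compactness, every $x\in X$ labels a bi-infinite good path $(A_i)_{i\in\Z}$ in $U$, where $A_i$ is the vertex at position $i$.

The plan is as follows.
We choose finitely many \emph{states}, such that every point can be cut into blocks of bounded length leading from state to state.
We then recode $X$ so that each state owns a word whose letters name that state.
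The substitution will send these letters to arbitrary chains of blocks between the named states.
Among many consecutive cuts some state must recur often, and this allows every long word to be desubstituted.
The words $z_w$ provide images for the letters deep inside periodic stretches, which cannot name a state.

\subsection{Hubs and states}
Fix $g\in Q$ and a synchronising word $a$ with $g\cdot a=g$.
As $X$ is infinite, two distinct words of equal length label cycles at $g$.
Their concatenations grow exponentially in number, while $a^\infty$ has at most $|a|$ subwords of each length.
So there are distinct words $c_0,c_1$ of equal length which label cycles at $g$ and are not subwords of $a^\infty$.
Choose $r_0$ so that words of length at most $r_0$ lead from $g$ to every vertex of $Q$, and from every member of $\mc Q$ to $\{g\}$.
Let $m$ be a power of $a$ with
\[
|m|>2|c_0|+r_0+|a|.
\]
A \emph{hub} is a position that is both preceded and followed by $m$.
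Whenever a word ends with $m$ and can be read from $A\in\mc Q$, it maps $A$ to $\{g\}$.
In particular, the vertex of a bi-infinite path in $U$ at a hub contains $g$.

Let $F$ be given by Lemma~\ref{LEM:marker} for $n=2^{|Q|}$, and call position $i$ a \emph{marker} of $x$ if $\sigma^ix\in F$.
Choose $\rho$ so that membership of $F$ depends only on $x_{-\rho}\cdots x_\rho$, and put $N=\rho+2n+2|m|$.
The \emph{window} of $x$ at $i$ is $x_{[i-N,i+N)}$.
Enumerate $\mc Q$ as $B_0,\dots,B_{|\mc Q|-1}$, noting that $|\mc Q|<n$.

\begin{definition}
Let $\omega=\alpha\beta$ with $|\alpha|=|\beta|=N$, and let $A\in\mc Q$.
Suppose that some path in $U$ has a label $\ell\omega r$ not containing $mm$, with $|\ell|=|r|=3|m|$, and is at $A$ at the centre of $\omega$.
We call $(\omega,A)$ a \emph{state} if, in addition, one of the following holds.
\begin{itemize}
\item[(M)] $\omega$ has a marker $\delta$ places to the left of its centre, with $0\leq\delta<|\mc Q|$, and $A=B_\delta\cdot\alpha'$, where $\alpha'$ is the suffix of $\alpha$ of length $\delta$.
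\item[(P)] $\beta$ begins with a short word $w$, the word $\omega$ has period $|w|$, and $A$ is $w$-stable.
\end{itemize}
\end{definition}

Markers are at least $n$ apart.
Hence $\delta$ is determined by $\omega$, and no window is of both types.
The word $w$ in (P) is determined by $\omega$ by the theorem of Fine and Wilf.
Let $S$ be the finite set of states, and write $s=(\omega_s,A_s)$ and $\omega_s=\alpha_s\beta_s$.
Put $\Omega=\{\omega_s\mid s\in S\}$.
We represent hubs by one further symbol $o$, with $A_o=\{g\}$ and $\alpha_o=\beta_o=m$, and we put $S_o=S\cup\{o\}$.

\begin{lemma}\label{LEM:entries}
There are words $e_s$ and $f_s$, for $s\in S$, with the following properties.
\begin{itemize}
\item[(a)] $e_s$ begins with $m$ and ends with $\alpha_s$, and $f_s$ begins with $\beta_s$ and ends with $m$. Moreover $\{g\}\go{e_s}A_s\go{f_s}\{g\}$.
\item[(b)] $mm$ occurs in $me_s\beta_s$ only as a prefix, and in $\alpha_sf_sm$ only as a suffix.
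\item[(c)] If $s\neq t$, then $e_s$ is not a prefix of $e_t$ and $f_s$ is not a suffix of $f_t$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{defect} is a word of length $|a|+1$ which is not a subword of $a^\infty$.
A word of length $3|m|$ without defects is a subword of $a^\infty$, and so contains $mm$.
Give the states distinct tags $\tau_s\in\{c_0,c_1\}^j$, for some fixed $j$.

Take a path labelled $\ell\omega_sr$ as in the definition of the state $s$.
Let $\ell'$ be a suffix of $\ell$ beginning with a defect, and let $r'$ be a prefix of $r$ ending with a defect.
Choose words $\xi,\eta$ of length at most $r_0$ such that $g\cdot\xi$ lies in the vertex of the path where $\ell'$ begins, and $\eta$ maps the vertex where $r'$ ends to $\{g\}$.
Consider the words
\[
mm\,c_0\,\tau_s\,\xi\,\ell'\,\omega_s\qquad\text{and}\qquad\omega_s\,r'\,\eta\,\tau_s\,c_0\,mm.
\]
An occurrence of $mm$ contains no defect and no copy of $c_0$ or $c_1$, and it does not lie within $\ell'\omega_sr'$.
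In the first word, an occurrence not contained in the prefix $mmc_0$ would therefore lie between the start of the displayed $c_0$ and the end of the initial defect of $\ell'$.
It would have length less than $2|c_0|+r_0+|a|+1$, contrary to the choice of $m$.
In the same way, all occurrences in the second word lie in the suffix $c_0mm$.

Let $e_s$ be the part of the first word from its last hub to the centre of $\omega_s$.
Let $f_s$ be the part of the second word from the centre of $\omega_s$ to its first hub.
Then (a) and (b) hold.
The words $e_s$ begin with a common word followed by $\tau_s$, and the words $f_s$ end with $\tau_s$ followed by a common word.
This gives (c).
\end{proof}

Fix $D$ larger than $N+3|m|$ and than all the numbers $|e_s|+|f_t|$.

\begin{lemma}\label{LEM:hit}
There is $R>2D$ with the following property.
Let $(A_i)$ be a good path labelled $x$, and suppose $x$ has no hub strictly between $i$ and $i+R$.
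Then there are a position $j$ with $i+D<j<i+R-D$ and a state $s$ such that the window at $j$ is $\omega_s$ and
\[
A_i\go{x_{[i,j)}}A_s\go{x_{[j,i+R)}}A_{i+R}.
\]
\end{lemma}
\begin{proof}
Let $J$ be the interval $(i+D+n,\,i+R-D-n)$.
Suppose first that $J$ contains a marker $h$, and let $A_h=B_\delta$.
Put $j=h+\delta$ and $A=A_h\cdot x_{[h,j)}\subseteq A_j$.
We can reroute the path between $h$ and $j+1$ so that it passes through $A$ at $j$.
The window at $j$ and the set $A$ satisfy (M).

Suppose next that $J$ contains no marker.
By Lemma~\ref{LEM:marker}, the subwords of length $2n+1$ centred in $J$, at distance more than $n$ from its ends, have periods less than $n$.
Consecutive ones overlap in $2n$ letters, so by the theorem of Fine and Wilf they merge into a subword of $w^\infty$ for a single short $w$.
If $R$ is large, this stretch contains the $7T$th power of $w$ with a margin of $N$ letters on each side.
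Goodness provides a position $j$ whose window satisfies (P) together with $A=A_j$.

In both cases there is no hub within distance $D$ of $j$.
Since $D>N+3|m|$, the pair we have found is a state.
\end{proof}

\subsection{The recoding}
The hubs cut a point $x\in X$ into \emph{segments}, which may be infinite.
A \emph{splitting} of a finite segment is a factorisation $uu'$ of it, together with a state $s$, such that
\begin{itemize}
\item[(S1)] the window between $u$ and $u'$ is $\omega_s$, and $\{g\}\go{u}A_s\go{u'}\{g\}$;
\item[(S2)] $u=e_s$ or $|u|>D$, and also $u'=f_s$ or $|u'|>D$.
\end{itemize}
By (S2) both factors have length at least $N$, so this depends only on the word in the segment.
A segment is \emph{active} if it is infinite or has a splitting.
By Lemma~\ref{LEM:hit}, every segment of length at least $R$ is active.
By (S2) and Lemma~\ref{LEM:entries}(c), any prefix $e_t$ of a split segment lies within $u$, and any suffix $f_t$ lies within $u'$.

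We give each position $i$ a \emph{colour} $\kappa_i\in S_o\cup\Omega$.
\begin{itemize}
\item[(K1)] If an active segment has the prefix $e_s$, the positions strictly inside this prefix have colour $s$.
\item[(K2)] If an active segment has the suffix $f_s$, the positions strictly inside this suffix and the hub at its right end have colour $s$.
\item[(K3)] Any other position is coloured by its window if that lies in $\Omega$, and by $o$ otherwise.
\end{itemize}
By the preceding remarks these rules never conflict, and $\kappa_i$ depends on a bounded neighbourhood of $i$.
The colour of a hub lies in $S_o$ and is determined by the preceding $R+|m|$ letters.
The block code
\[
\Psi(x)_i=(\kappa_i,x_i,\kappa_{i+1})
\]
is injective, so it is a conjugacy onto $Y=\Psi(X)$.
Let $\mc B$ be the set of letters occurring in $Y$.
We shall realise $Y$ by a random substitution on $\mc B$.

\begin{definition}
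Let $s,t\in S_o$.
An \emph{$(s,t)$-block} is a word $u$ with $|u|\geq4R$ and $A_s\go{u}A_t$ which begins with $\beta_s$, ends with $\alpha_t$ and satisfies the following conditions.
Here the hubs of $u$ are those of its positions, including its ends, which are hubs of $\alpha_su\beta_t$.
\begin{itemize}
\item[(B1)] If $s\in S$, then either the part of $u$ before its first hub is $f_s$, or $u$ has no hub within distance $D$ of its start.
\item[(B2)] If $t\in S$, then either the part of $u$ after its last hub is $e_t$, or $u$ has no hub within distance $D$ of its end.
\item[(B3)] If $t=o$, then the hub at the end of $u$ has colour $o$.
\end{itemize}
A \emph{chain} is a sequence of words $u_j$ and elements $s_j\in S_o$ such that each $u_j$ is an $(s_j,s_{j+1})$-block.
\end{definition}

\begin{lemma}\label{LEM:glue}
The concatenation $x$ of a bi-infinite chain lies in $X$.
The word that $\Psi(x)$ carries above $u_j$ depends only on $\alpha_{s_j}$, $u_j$ and $\beta_{s_{j+1}}$.
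\end{lemma}
\begin{proof}
The sequence $x$ labels a path in $U$ which passes through the sets $A_{s_j}$, so $x\in X$.
The hubs of $x$ along $u_j$ can be read from $\alpha_{s_j}u_j\beta_{s_{j+1}}$.
The window at a position of $u_j$ lies within this word, unless it reaches past an end of type $o$.
In that case it contains $mm$ and is not in $\Omega$.
So the colours offered by (K3) are determined.

Consider the junction of $u_{j-1}$ and $u_j$.
If $s_j=o$, it is a hub, and it has colour $o$ by (B3).
If $s_j\in S$, it lies strictly inside a segment.
When this segment is finite, the junction gives a splitting of it: (S1) follows from the path in $U$, and (S2) from (B1) and (B2).
So the segment is active in every case.
By (B1), (B2) and Lemma~\ref{LEM:entries}(c), any prefix $e_t$ of the segment lies to the left of the junction, and any suffix $f_t$ lies to its right.

The same holds at the other end of $u_j$.
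Thus every segment which crosses an end of $u_j$ is active, and each prefix or suffix which colours a position of $u_j$ with a state lies within $u_j$.
The remaining segments along $u_j$ are contained in it.
Hence (K1) and (K2) are determined as well.
\end{proof}

We call this word over $\mc B$ the \emph{code} of the block.
The next lemma is where the words $z_w$ are needed.

\begin{lemma}\label{LEM:common}
For each $\omega\in\Omega$ there are words $u'_\omega$ and $u''_\omega$ such that, for every state $s$ with $\omega_s=\omega$, the word $u'_\omega$ is an $(s,o)$-block and $u''_\omega$ is an $(o,s)$-block.
\end{lemma}
\begin{proof}
Let $j$ be large.
A window of type (M) belongs to just one state $s$, and we take $f_sm^j$ and $m^je_s$.
For a window of type (P) with short word $w$, take
\[
u'_\omega=w^{jT}z_w\,\xi\,m^j,\qquad u''_\omega=m^j\,\eta\,z_w\,w^{jT},
\]
where $\xi$ leads from $Q\cdot z_w$ to $g$, and $\eta$ leads from $g$ to a vertex at which $z_w$ can be read.
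Since $A_s$ is $w$-stable, we have $A_s\go{u'_\omega}\{g\}\go{u''_\omega}A_s$.
As $\omega$ does not contain $mm$, neither does $w^\infty$, and this gives (B1) and (B2).
For both types, the last segment of $u'_\omega$ has length at most $|a|$.
It is therefore not active, which gives (B3).
\end{proof}

\begin{lemma}\label{LEM:cover}
Every $x\in X$ is the concatenation of a chain of blocks of length at most $6R$.
\end{lemma}
\begin{proof}
Fix a good path $(A_i)$ labelled $x$.
We call the following positions \emph{sites}, and give each a type in $S_o$.
\begin{itemize}
\item A hub of colour $o$ is a site of type $o$.
\item The break point of a splitting of a segment shorter than $R$ is a site whose type is the state of the splitting.
\item A position $j$ provided by Lemma~\ref{LEM:hit} is a site whose type is the state provided with it.
\end{itemize}
Every interval $[i-R,i+R]$ contains a site.
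Indeed, if there is no hub strictly between $i$ and $i+R$, Lemma~\ref{LEM:hit} gives one.
Otherwise let $h$ be such a hub.
Either $h$ has colour $o$, or the segment ending at $h$ is active.
In the latter case there is a site between $h-R$ and $h$, of the second kind if the segment is shorter than $R$ and of the third kind if not.

A site $j$ of type $s$ satisfies
\[
A_{j-2R}\go{x_{[j-2R,j)}}A_s\go{x_{[j,j+2R)}}A_{j+2R}.
\]
For the third kind this follows from Lemma~\ref{LEM:hit}.
For the first two kinds it holds because $A_{j-2R}$ is mapped to $\{g\}$ at each hub concerned, and the path contains $g$ there.

Now choose a bi-infinite sequence of sites with gaps between $4R$ and $6R$.
If consecutive ones have types $s$ and $t$, the word $u$ between them satisfies $A_s\go{u}A_t$ by the last display.
The other requirements on a block follow directly from the definition of a site.
\end{proof}

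Choose a bound which is at least $6R$ and at least the lengths of all $u'_\omega$ and $u''_\omega$.
Let $\Gamma$ be the finite graph on $S_o$ with one edge from $s$ to $t$ for each $(s,t)$-block whose length is within this bound.
Label the edge by the code of the block.
By Lemma~\ref{LEM:common}, every state is joined to $o$ by an edge in each direction, so $\Gamma$ is strongly connected.
By Lemmas~\ref{LEM:glue} and~\ref{LEM:cover},
\begin{equation}\label{EQ:gamma}
\mc L(Y)=\{\text{subwords of labels of paths in }\Gamma\}.
\end{equation}
By Lemma~\ref{LEM:glue}, the codes of $u'_\omega$ and $u''_\omega$ are the same for all states with window $\omega$.
We denote them by $Z'_\omega$ and $Z''_\omega$.

\subsection{The substitution}
Each letter $y=(\kappa,b,\kappa')\in\mc B$ has two \emph{ports} in $S_o\cup\Omega$, namely
\[
\lp(y)=\begin{cases}\kappa'&\text{if $\kappa'\in S$ and $\kappa=\omega_{\kappa'}$,}\\ \kappa&\text{otherwise,}\end{cases}
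\qquad
\rp(y)=\begin{cases}\kappa&\text{if $\kappa\in S$ and $\kappa'=\omega_\kappa$,}\\ \kappa'&\text{otherwise.}\end{cases}
\]
A port \emph{accepts} $s\in S_o$ if it equals $s$, or if $s\in S$ and it equals $\omega_s$.
Every port accepts some element of $S_o$.
Put $d_o=m$, and $d_s=e_sf_s$ for $s\in S$.

\begin{lemma}\label{LEM:ports}
The ports have the following properties.
\begin{itemize}
\item[(a)] If $yy'\in\mc L(Y)$, then $\rp(y)$ and $\lp(y')$ accept a common element of $S_o$.
\item[(b)] For all $s_1,\dots,s_j\in S_o$ there is a word $y_1\cdots y_r\in\mc L(Y)$ with $\lp(y_1)=o$ and $\lp(y_{i+1})=\rp(y_i)$ for $1\leq i<r$, whose right ports spell
\[
s_1^{|d_{s_1}|}\cdots s_j^{|d_{s_j}|}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $i$ be the position between $y$ and $y'$ in a point of $Y$.
If $\kappa_i\in S_o$, both ports equal $\kappa_i$.
If $\kappa_i=\omega\in\Omega$, each port is either $\omega$ or a state with window $\omega$.
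So we only have to show that $s=t$ when $\kappa_{i-1}=s$ and $\kappa_{i+1}=t$ are states.
The window at $i$ does not contain $mm$, so none of $i-1,i,i+1$ is a hub.
As $\kappa_i$ is not a state, a prefix $e_s$ of an active segment ends at $i$, and a suffix $f_t$ begins there.
This segment is $e_sf_t$, which is shorter than $D$.
By (S2), its splitting has the form $e_{s'}f_{s'}$, and Lemma~\ref{LEM:entries}(c) gives $s=s'=t$.

(b) The words $d_s$ label cycles at $g$ and begin and end with $m$.
So $\cdots mm\,d_{s_1}\cdots d_{s_j}\,mm\cdots$ is a point of $X$ with hubs at the ends of each $d_{s_i}$.
For $s\in S$, Lemma~\ref{LEM:entries} shows that $d_s$ is a segment and that $e_sf_s$ is a splitting of it.
All its positions after the first have colour $s$, except that the break point has colour $\omega_s$.
The segments in a copy of $d_o$ have length at most $|a|$, and the windows there contain $mm$.
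So all its positions after the first have colour $o$.
For the same reason, the start of $d_{s_1}$ has colour $o$.
The word which $\Psi$ writes above $d_{s_1}\cdots d_{s_j}$ is therefore as required.
\end{proof}

Let $K=\max_{s\in S_o}|d_s|$ and $H=K|S_o|$.
For $s,t\in S_o$, let $W(s,t)$ be the set of labels of paths in $\Gamma$ from $s$ to $t$ having between $1$ and $L$ edges.
Here we choose $L\geq2H$ so large that each $W(s,t)$ has a member containing all words of $\mc L(Y)$ of length at most $4H+4$.
This is possible by \eqref{EQ:gamma} and strong connectedness.
We extend $W$ to all ports by
\[
W(\omega,t)=Z'_\omega W(o,t),\qquad W(s,\omega')=W(s,o)Z''_{\omega'},\qquad W(\omega,\omega')=Z'_\omega W(o,o)Z''_{\omega'},
\]
for $s,t\in S_o$ and $\omega,\omega'\in\Omega$.
The random substitution on $\mc B$ is
\[
\vartheta\colon y\mapsto W\bigl(\lp(y),\rp(y)\bigr).
\]

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)} in Theorem~\ref{THM:main}]
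Every letter has a realisation containing all words of $\mc L(Y)$ of length at most $4H+4$.
So $\vartheta$ is primitive, and these words lie in $\mc L_\vartheta$.
We show that $\mc L_\vartheta=\mc L(Y)$, which gives $X_\vartheta=Y$.

If $\lp(y)$ accepts $s$ and $\rp(y)$ accepts $t$, then every member of $\vartheta(y)$ labels a path from $s$ to $t$ in $\Gamma$.
By Lemma~\ref{LEM:ports}(a), every realisation of $\vartheta$ on a word of $\mc L(Y)$ therefore labels a path in $\Gamma$.
It lies in $\mc L(Y)$ by \eqref{EQ:gamma}.
Iterating, we obtain $\mc L_\vartheta\subseteq\mc L(Y)$.

For the other inclusion we use induction on the length.
Let $w\in\mc L(Y)$ with $|w|>4H+4$.
The edge labels of $\Gamma$ have length at least $2$, so $w$ occurs in the label of a path which starts at $o$ and has at most $|w|/2+3$ edges.
Prolong this path by at least $H$ and fewer than $2H$ edges, so that the number of edges becomes a multiple $jH$ of $H$.
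Then
\[
jH\leq|w|/2+2H+2<|w|.
\]
Let $v_0=o,v_1,\dots,v_{jH}$ be the vertices of the path.
For each $1\leq k\leq j$, some $s_k\in S_o$ occurs at least $K$ times among $v_{(k-1)H+1},\dots,v_{kH}$.
Select $|d_{s_k}|$ of these occurrences.
This gives indices $0=i_0<i_1<\dots<i_r$ with gaps less than $2H$ and with
\[
v_{i_1}\cdots v_{i_r}=s_1^{|d_{s_1}|}\cdots s_j^{|d_{s_j}|}.
\]
Let $y_1\cdots y_r\in\mc L(Y)$ be given by Lemma~\ref{LEM:ports}(b).
The ports of $y_h$ are $v_{i_{h-1}}$ and $v_{i_h}$, so the label of the path between the indices $i_{h-1}$ and $i_h$ belongs to $\vartheta(y_h)$.
Since $i_r>(j-1)H$, the part of the path up to $i_r$ includes all of the original path.
Hence $w$ is a subword of a member of $\vartheta(y_1\cdots y_r)$.
As $r\leq jH<|w|$, the induction hypothesis gives $y_1\cdots y_r\in\mc L_\vartheta$, and so $w\in\mc L_\vartheta$.
\end{proof}

\section{Preimages of periodic orbits}\label{SEC:orbits}
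Let $\mc O$ be a periodic orbit of $X$, say the orbit of $w^\infty$ with $w$ primitive, so that $|\mc O|=|w|$.
Let $\nu(\mc O)$ be the number of periodic orbits of paths in the Fischer cover whose labels lie in $\mc O$.
This is the number of cycles of the partial map $q\mapsto q\cdot w$ on $Q$.
We have $\nu(\mc O)\leq|Q|$, and $\nu(\mc O)=1$ if $w^\infty$ contains a synchronising word.

A transitive sofic shift is of \emph{almost finite type} \cite{M} if its Fischer cover is left-closing; see \cite{BKM} for the equivalent definitions.
This means that two bi-infinite paths with the same label are equal if they agree from some position onwards.
It holds, for instance, if the edges entering each vertex have distinct labels.

\begin{coro}\label{COR:aft}
Let $X$ be a topologically transitive sofic shift.
If
\begin{equation}\label{EQ:count}
\nu(\mc O)\leq|\mc O|\qquad\text{for every periodic orbit $\mc O$ of $X$,}
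\end{equation}
then $X$ is conjugate to a primitive RS-subshift.
If $X$ is of almost finite type, the converse also holds.
\end{coro}
\begin{proof}
Under \eqref{EQ:count}, choose one vertex on each cycle of $q\mapsto q\cdot w$.
Lemma~\ref{LEM:automatic}(b) then shows that the Fischer cover is admissible, and Theorem~\ref{THM:main} applies.

Conversely, let $X$ be of almost finite type with an admissible presentation $G$.
Let $C$ be a cycle of $q\mapsto q\cdot w$, and choose a synchronising word $\ell$ with $Q\cdot\ell\in C$.
For large $t$, a path in $G$ labelled $\ell w^t$ contains a $w$-cycle starting at one of the displayed copies of $w$.
Hence $\ell w^jz\in\mc L(X)$ for some $j\geq0$ and $z\in Z_w$, and so $z$ can be read from a vertex of $C$.

Suppose the same $z$ arises for $C$ and $C'$.
Then there are left-infinite paths labelled $\cdots wwwz$ which follow $C$ and $C'$ respectively, and both end at $Q\cdot z$.
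Extend them by a common path to the right.
Since the cover is left-closing, the two paths are equal, so $C=C'$.
Thus $\nu(\mc O)\leq|Z_w|\leq|\mc O|$.
\end{proof}

In a transitive SFT all long words are synchronising, so $\nu(\mc O)=1$ for every orbit.
We thus recover the conjugacy theorem of \cite{GRS}.
For vertex shifts, the construction in \cite{GRS} is much simpler than ours and needs no change of alphabet.

\begin{example}[Alternating signs]\label{EX:ami}
Let $X\subseteq\{0,+,-\}^\Z$ consist of the sequences whose non-zero letters alternate in sign.
Its Fischer cover has two vertices, each with a loop labelled $0$, joined by an edge labelled $+$ in one direction and an edge labelled $-$ in the other.
So $X$ is mixing and of almost finite type.
The fixed point $0^\infty$ has two preimage orbits.
By Corollary~\ref{COR:aft}, $X$ is not conjugate to any primitive RS-subshift.
This answers the question of \cite{GRS} in the negative.
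\end{example}

\begin{example}[Charge constraints]
For $c\geq1$, take the vertices $0,\dots,c$, with edges labelled $+$ from $i$ to $i+1$ and edges labelled $-$ from $i+1$ to $i$.
This is the Fischer cover of a shift of almost finite type.
The orbit of $(+-)^\infty$ has period $2$ and has $c$ preimage orbits.
For $c\leq2$, any other periodic point contains $++$ or $--$ and hence a synchronising word.
So the shift is conjugate to a primitive RS-subshift exactly when $c\leq2$.
\end{example}

\begin{example}[The threshold at each period]
Take $k$ disjoint simple cycles, each labelled by the same word $w$ of $p$ distinct letters.
Join their roots in a ring by $k$ edges, add one loop at a root, and give each of these $k+1$ edges a new letter of its own.
This is the Fischer cover of a mixing shift of almost finite type.
The new letters are synchronising, and the orbit of $w^\infty$ has $k$ preimage orbits.
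So the shift is conjugate to a primitive RS-subshift exactly when $k\leq p$.
\end{example}

Beyond almost finite type, \eqref{EQ:count} is not necessary, and other presentations have to be considered.

\begin{example}
Take vertices $v,v_0,v_1$, with a loop labelled $0$ at each $v_i$ and an edge labelled $a_i$ from $v$ to $v_i$.
Add edges labelled $b_0$ and $b_1$ from $v_0$ to $v$, and an edge labelled $b_0$ from $v_1$ to $v$.
This is a Fischer cover in which $0^\infty$ has two preimage orbits, and all letters other than $0$ are synchronising.
The word $b_0a_0$ labels a cycle at $v_0$.
Every word that can be read from $v_1$ can be read from $v_0$, so adding a new cycle labelled $b_0a_0$ at $v_1$ does not change the language.
The enlarged presentation is admissible, with $Z_0=\{b_0a_0\}$.
Hence the shift is conjugate to a primitive RS-subshift, although \eqref{EQ:count} fails.
\end{example}

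The obstruction disappears when all periods are made long.
The \emph{tower of height $h$} over $X$ is the subshift obtained by replacing each letter $b$ with the word $(b,1)\cdots(b,h)$.
It is flow equivalent to $X$.

\begin{coro}\label{COR:flow}
Let $X$ be a topologically transitive sofic shift whose Fischer cover has vertex set $Q$.
For every $h\geq|Q|$, the tower of height $h$ over $X$ is conjugate to a primitive RS-subshift.
In particular, $X$ is flow equivalent to a primitive RS-subshift.
\end{coro}
\begin{proof}
Subdividing each edge of the Fischer cover into $h$ edges gives a presentation of the tower.
If it has a $w$-cycle, then $h$ divides $|w|$.
The first letter of $w$ can be read from at most $|Q|\leq|w|$ vertices.
Now apply Lemma~\ref{LEM:automatic}(b) and Theorem~\ref{THM:main}.
\end{proof}

Together with Example~\ref{EX:ami}, this shows that being conjugate to a primitive RS-subshift is not a flow invariant.

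The substitutions constructed in Section~\ref{SEC:main} have realisations of many different lengths, and our proof depends on this freedom.
We therefore leave the following question open.

\begin{question}
Which transitive sofic shifts are conjugate to the subshift of a primitive random substitution of constant length?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKM}
M.~Boyle, B.~Kitchens and B.~Marcus, A note on minimal covers for sofic systems, \emph{Proc. Amer. Math. Soc.} \textbf{95} (1985), 403--411.

\bibitem{FW}
N.~J.~Fine and H.~S.~Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 109--114.

\bibitem{GR}
S.~Ginsburg and G.~Rozenberg, T0L schemes and control sets, \emph{Information and Control} \textbf{27} (1975), 109--125.

\bibitem{GL}
C.~Godr\`eche and J.~M.~Luck, Quasiperiodicity and randomness in tilings of the plane, \emph{J. Stat. Phys.} \textbf{55} (1989), 1--28.

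\bibitem{GM}
P.~Gohlke and A.~Mitchell, A classification of intrinsic ergodicity for recognisable random substitution systems, arXiv:2411.06201.

\bibitem{GRS}
P.~Gohlke, D.~Rust and T.~Spindeler, Shifts of finite type and random substitutions, \emph{Discrete Contin. Dyn. Syst.} \textbf{39} (2019), 5085--5103; arXiv:1712.05340.

\bibitem{GS}
P.~Gohlke and T.~Spindeler, Ergodic frequency measures for random substitutions, \emph{Studia Math.} \textbf{255} (2020), 265--301.

\bibitem{K}
W.~Krieger, On the subsystems of topological Markov chains, \emph{Ergodic Theory Dynam. Systems} \textbf{2} (1982), 195--202.

\bibitem{LM}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{LS}
S.~Lombardy and J.~Sakarovitch, The universal automaton, in \emph{Logic and Automata: History and Perspectives}, Amsterdam University Press, 2008, 457--504.

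\bibitem{M}
B.~Marcus, Sofic systems and encoding data, \emph{IEEE Trans. Inform. Theory} \textbf{31} (1985), 366--377.

\bibitem{MMW}
B.~Marcus, T.~Meyerovitch and C.~Wu, A Krieger embedding theorem for near Markov sofic shifts, arXiv:2606.25475.

\bibitem{RS}
D.~Rust and T.~Spindeler, Dynamical systems arising from random substitutions, \emph{Indag. Math.} \textbf{29} (2018), 1131--1155.

\bibitem{W}
S.~Williams, Notes on renewal systems, \emph{Proc. Amer. Math. Soc.} \textbf{110} (1990), 851--853.

\end{thebibliography}

\end{document}
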